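# A Short Proof of the Dehn Twist Sequence in Heegaard Floer Homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sahamie's exact sequences in Heegaard Floer homology, of their topological invariance, and of his theorem relating the Legendrian invariant $\widehat{\mathcal L}$ to the contact element. The sequences and their invariance come from one linear identity between local multiplicities. The contact statements are then read off from the standard diagram of an open book.

## 1 Introduction

Heegaard Floer homology [OS1] and its version for knots [OS2] contain two invariants of contact geometry. A contact manifold $(Y,\xi)$ has a contact element $c(\xi)\in\widehat{HF}(-Y)$ [OS3, HKM1], and an oriented Legendrian knot $L$ has a class $\widehat{\mathcal L}(L)\in\widehat{HFK}(-Y,L)$ [LOSS]. Sahamie [Sa1] connected the two. For a framed knot $K\subset Y$ with meridian $\mu$ he constructed an exact sequence
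$$\cdots\to\widehat{HFK}(Y,K)\to\widehat{HF}(Y_{-1}(K))\to\widehat{HFK}(Y_0(K),\mu)\to\cdots$$
and a companion for $Y_{+1}(K)$. He showed that the first map depends only on the surgery, and that for $L\subset -Y$ it sends $\widehat{\mathcal L}(L)$ to the contact element of the contact $(+1)$-surgery. These results are Corollaries 4.5 and 4.8 and Theorems 5.7 and 6.1 of [Sa1], and we reprove all of them.

The original proof follows the boundaries of holomorphic discs case by case, with a separate three-step analysis for handleslides of the twisted curve. The other approaches we know use more machinery. One goes through cobordism maps and surgery exact triangles; see [Sa2], and [Si, §5] and [LY, §4] for monopole and instanton analogues. The sequence can also be extracted from the bordered pairing theorem [LOT], and the contact statement from [SV] and the gluing map of [HKM2]. We use none of these theorems.

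From Sahamie we keep the division of the generators into two classes and the use of positivity in two regions next to the twist. In §3 one identity (Lemma 3.1) replaces the case analysis and gives both sequences. In §4 the same identity gives invariance. The new point there is to put both intersections of the twisted curve with its push-off inside the twisting region, where positivity determines the domain. In §5 we prove the contact statements without counting any further curves, and §6 contains an application. The proof covers every framing, and it gives the statement on contact $(-1)$-surgery for both orientations of $L$, where [Sa1] has one.

Coefficients are in $\mathbb Z_2$. Knots need not be null-homologous.

## 2 Background from Heegaard Floer Theory

### 2.1 Heegaard Floer homologies

We orient a Heegaard surface $\Sigma$ as the boundary of the $\alpha$-handlebody and use the cylindrical formulation [Li]. (A genus one diagram may first be stabilized next to the basepoint.) The complexes $\widehat{CF}$ and $\widehat{CFK}$ count holomorphic curves with multiplicity zero at the basepoints. For arbitrary knots see [Ju].

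The *shadow* of a holomorphic curve is its projection to $\Sigma$, and $n_p$ is its multiplicity at $p$. A curve from $\mathbf x$ to $\mathbf y$ has one boundary arc on each $\beta$-circle, running from $\mathbf y$ to $\mathbf x$. We need two standard facts.

**(F1) Positivity** [Li, §2 and Lemma 3.1]. All multiplicities are non-negative. The shadow lies in the union of the closed regions of positive multiplicity and the points of $\mathbf x$. This also holds for the curves in (F2), outside the support of the isotopy if there is one.

**(F2) Maps induced by Heegaard moves** [OS1, OS2], [Li, §§9–12]. For admissible diagrams, the following maps induce the invariance isomorphisms.

* (a) For a change of almost complex structure, or an isotopy or handleslide of the $\alpha$-circles, one counts holomorphic strips or triangles. These again have one boundary arc on each $\beta$-circle, running from $\mathbf y$ to $\mathbf x$.
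* (b) Let $\boldsymbol\beta'$ be a small translate of $\boldsymbol\beta$, possibly after one handleslide, such that $\beta_i'$ meets $\beta_i$ twice and misses the other $\beta_j$. One counts triangles whose boundary runs from $\mathbf y$ along $\boldsymbol\beta'$ to $\Theta$ and then along $\boldsymbol\beta$ to $\mathbf x$. The generator $\Theta$ consists of one point of each $\beta_i\cap\beta_i'$, selected by the sign of the intersection.
* (c) For a stabilization with new intersection point $c$, the map is $\mathbf x\mapsto\mathbf x\cup\{c\}$, for a sufficiently long neck.

### 2.2 Diagrams for framed knots

**Definition 2.1.** A *diagram* consists of the following data on a closed oriented surface $\Sigma$ of genus $g$:

* a square $D\subset\Sigma$, with corners NW, NE, SE, SW;
* disjoint, homologically independent circles $\alpha_1,\dots,\alpha_g$ in $\Sigma\setminus D$, and likewise $\beta_2,\dots,\beta_g$;
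* disjoint arcs $b$ from SE to NW and $d$ from NE to SW, with interiors in $\Sigma\setminus D$ and disjoint from the $\beta_i$.

Close up $b$ and $d$ by the diagonals of $D$ to get oriented circles $\beta$ and $\delta$ with $\beta\cdot\delta=+1$. Let $\gamma$ be their oriented resolution. It consists of $b$, $d$, a top strand from NW to NE and a bottom strand from SW to SE. It is the image of $\beta$ under the Dehn twist along $\delta$ that turns left on $\Sigma$. Mark points $u,v,z,w$ in $D$ as in Figure 1.

```
  b    u    d       b    u    d       b    u    d
   \                         /         \_______/
     \                     /
  w    \    z       w    /    z       w         z
         \             /                _______
           \         /                 /       \
  d    v    b       d    v    b       d    v    b
      beta             delta             gamma
```
*Figure 1. The square $D$. Each corner is labelled by the arc that ends there.*

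Attaching 2-handles to the $\alpha$-handlebody along $\beta_2,\dots,\beta_g$ gives a manifold $M$ with torus boundary. We speak of a diagram *for* $(M,\beta,\delta)$. Write $M(s)$ for the Dehn filling along $s$ and $K_s$ for its core. The complexes
$$\begin{aligned}
C_\beta&=\widehat{CFK}(\Sigma,\boldsymbol\alpha,\{\beta,\beta_2,\dots,\beta_g\},z,w),\\
C_\delta&=\widehat{CFK}(\Sigma,\boldsymbol\alpha,\{\delta,\beta_2,\dots,\beta_g\},z,w),\\
C_\gamma&=\widehat{CF}(\Sigma,\boldsymbol\alpha,\{\gamma,\beta_2,\dots,\beta_g\},z)
\end{aligned}$$
compute $\widehat{HFK}(M(\beta),K_\beta)$, $\widehat{HFK}(M(\delta),K_\delta)$ and $\widehat{HF}(M(\gamma))$. We use one almost complex structure, generic for all three.

A half-turn of $D$ reverses $\beta$ and $\delta$ and exchanges $z$ with $w$. This reverses the orientations of the cores and changes none of the complexes. So everything below applies to either orientation of a knot.

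Call a diagram *admissible* if it has no nonzero, non-negative periodic domain vanishing on $D$. This is equivalent to weak admissibility of any one of the three Heegaard diagrams above. Indeed, for $\beta$ and $\delta$, a periodic domain with $n_z=n_w=0$ vanishes on $D$. For $\gamma$, a periodic domain with $n_z=0$ has $n_u=-n_v$, so it vanishes on $D$ if it is non-negative. Finally, a periodic domain vanishing on $D$ has only the $\alpha_i$ and $\beta_2,\dots,\beta_g$ in its boundary, so it is common to all three.

Our diagrams are the bordered Heegaard diagrams of [LOT], with the letters $\alpha$ and $\beta$ exchanged, and our admissibility is their provincial admissibility. We use only their Reidemeister–Singer theorem, which is a statement of Morse theory.

**(F3) Heegaard moves** [LOT, Lemma 4.9, Propositions 4.10 and 4.25]. Let $M$ be compact, connected and oriented with torus boundary, and let $\beta\cdot\delta=+1$ on $\partial M$. Then $(M,\beta,\delta)$ has an admissible diagram. Any two are related, through admissible diagrams, by diffeomorphisms and the following moves away from $D$:

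* isotopies and (de)stabilizations;
* handleslides among the $\alpha_i$;
* slides of one of $b,d,\beta_2,\dots,\beta_g$ over one of $\beta_2,\dots,\beta_g$.

### 2.3 Open books, the contact element and the Legendrian invariant

Let $L\subset(Y,\xi)$ be Legendrian. There is an open book $(P,\phi)$ supporting $\xi$ in which $L$ is a homologically essential curve on a page, with page framing equal to contact framing [LOSS, Proposition 2.4]. The contact $(\pm1)$-surgery $(Y^\pm,\xi^\pm)$ along $L$ is supported by $(P,\tau_L^{\mp1}\circ\phi)$, where $\tau_L$ is the right-handed Dehn twist [Et, §5].

Every component of $P\setminus L$ meets $\partial P$, so $P$ is an annulus around $L$ with 1-handles attached. Let $a_1$ be a spanning arc of the annulus that misses the handles, and let $a_2,\dots,a_g$ be their co-cores. Push the ends of $a_i$ along the orientation of $\partial P$ to get an arc $a_i'$ meeting $a_i$ in one point $x_i$. On $\Sigma=P_{1/2}\cup-P_0$ put
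$$\alpha_i=a_i'\cup\phi(a_i'),\qquad \beta_i=a_i\cup a_i,$$
where the first arc lies in $P_{1/2}$ and the second in $P_0$. Place $z$ in the large region of $P_{1/2}$, outside the thin triangles between the $a_i$ and $a_i'$.

This is a weakly admissible diagram for $-Y$, and $\mathbf x_0=\{x_1,\dots,x_g\}$ is a cycle representing $c(\xi)$ [HKM1, §3.1 and Theorem 3.1]. (We have exchanged the letters $\alpha$ and $\beta$ of [HKM1].)

Draw a neighbourhood of $a_1$ in $P_{1/2}$ as a band $[-2,2]\times[-1,1]$ with top and bottom sides on $\partial P$. Let $a_1$ be the vertical axis and $L$ the horizontal axis. Then $a_1'$ is the segment from $(\eta,-1)$ to $(-\eta,1)$ for a small $\eta>0$. The two thin triangles are $T_+$, above $x_1$ and to the left of $a_1$, and $T_-$, below $x_1$ and to the right of $a_1$.

Placing $w$ in $T_+$ or $T_-$, according to the orientation of $L$, gives a diagram for $(-Y,L)$. In it, $\mathbf x_0$ represents $\widehat{\mathcal L}(L)$ by definition [LOSS, §3].

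Cutting $P\times[0,\frac12]$ along the discs $a_i\times[0,\frac12]$, $i\ge2$, leaves a tubular neighbourhood of $L$. So $\boldsymbol\alpha$ and $\beta_2,\dots,\beta_g$ describe the exterior of $L$ in $-Y$. The circle $\beta_1$ is a meridian, and a copy of $L$ on either page is the contact longitude.

## 3 The Two Exact Sequences

### 3.1 The mapping cone

Fix an admissible diagram. Each generator $\mathbf x$ of $C_\gamma$ has one point on $\gamma$. Put $\epsilon(\mathbf x)=0$ if this point lies on $b$, and $\epsilon(\mathbf x)=1$ if it lies on $d$. The two kinds of generators are those of $C_\beta$ and $C_\delta$, so $C_\gamma=C_\beta\oplus C_\delta$ as vector spaces.

**Lemma 3.1.** *A curve whose boundary arc on $\gamma$ runs from $\mathbf y$ to $\mathbf x$ satisfies*
$$n_u+n_v-2n_z=\epsilon(\mathbf x)-\epsilon(\mathbf y).\tag{1}$$

*Proof.* The vertical segment $e$ from $u$ to $v$ cuts $\gamma$ into two pieces, one containing $b$ and one containing $d$. A path crossing $e$ from the first piece to the second moves right along the top strand or left along the bottom strand. It therefore has $u$ or $v$ on its left and the region of $z$ on its right. So the signed number of such crossings by the boundary arc is $(n_u-n_z)+(n_v-n_z)$. That number is also $\epsilon(\mathbf x)-\epsilon(\mathbf y)$. ∎

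**Proposition 3.2.** *The differential of $C_\gamma=C_\beta\oplus C_\delta$ has the form*
$$\begin{pmatrix}\partial_\beta&f\\0&\partial_\delta\end{pmatrix}.$$
*Thus $f\colon C_\delta\to C_\beta$ is a chain map and $C_\gamma$ is its mapping cone.*

*Proof.* The curves counted have $n_z=0$. By (1) and positivity, $\epsilon(\mathbf y)\le\epsilon(\mathbf x)$, so the lower left entry vanishes.

If $\epsilon(\mathbf y)=\epsilon(\mathbf x)$, then $n_u=n_v=n_z=0$, and by (F1) the shadow misses $D$. The boundary arc on $\gamma$ then stays in $b$ or stays in $d$. So the curve is one of those counted by $\partial_\beta$ or $\partial_\delta$.

Conversely, each of $\beta$ and $\delta$ cuts $D$ into two parts, containing $z$ and $w$. So the shadow of a curve counted by $\partial_\beta$ or $\partial_\delta$ misses $D$, and the curve is counted in $C_\gamma$. The moduli spaces are therefore the same. ∎

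The inclusion $\iota$ of $C_\beta$ and the projection $\pi$ to $C_\delta$ give an exact sequence
$$\cdots\to\widehat{HFK}(M(\beta),K_\beta)\xrightarrow{\iota_*}\widehat{HF}(M(\gamma))\xrightarrow{\pi_*}\widehat{HFK}(M(\delta),K_\delta)\xrightarrow{f_*}\cdots\tag{2}$$

The action of a loop $\zeta\subset\Sigma$ counts the same curves as the differential, weighted by the intersection number of their $\alpha$-boundary with $\zeta$. It is therefore triangular in the same way. Hence $\iota_*$ and $\pi_*$ respect the $H_1$-actions, which is [Sa1, Proposition 4.6].

### 3.2 Positive and negative Dehn twists

Let $K\subset Y$ be a framed knot with exterior $M$, meridian $\mu$ and longitude $\lambda$. With the boundary orientation of $\partial M$ we have $\lambda\cdot\mu=+1$.

**Corollary 3.3.** *There are exact sequences*
$$\cdots\to\widehat{HFK}(Y,K)\xrightarrow{\iota_*}\widehat{HF}(Y_{-1}(K))\xrightarrow{\pi_*}\widehat{HFK}(Y_0(K),\mu)\xrightarrow{f_*}\cdots\tag{3}$$
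$$\cdots\to\widehat{HFK}(Y_0(K),\mu)\xrightarrow{\iota_*}\widehat{HF}(Y_{+1}(K))\xrightarrow{\pi_*}\widehat{HFK}(Y,K)\xrightarrow{f_*}\cdots\tag{4}$$

*Proof.* Apply (2) with $(\beta,\delta)=(\mu,-\lambda)$, so that $\gamma=\mu-\lambda$. Then apply it with $(\beta,\delta)=(\lambda,\mu)$, so that $\gamma=\lambda+\mu$. The core $K_\lambda$ is isotopic to $\mu$ in $Y_0(K)$. ∎

A quarter-turn of $D$ changes a diagram for (3) into one for (4), and replaces the Dehn twist of the meridian by its inverse. So Proposition 3.2 contains the mapping cone descriptions for both twists [Sa1, Propositions 4.4 and 4.7].

## 4 Invariance

A move from (F3) induces maps $\Phi_\beta,\Phi_\delta,\Phi_\gamma$ of the three complexes, by (F2). We show that in every case
$$\Phi_\gamma=\begin{pmatrix}\Phi_\beta&*\\0&\Phi_\delta\end{pmatrix}.\tag{5}$$

**Proposition 4.1.** *Equation (5) holds for changes of almost complex structure, isotopies, handleslides among the $\alpha_i$, and stabilizations.*

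*Proof.* For stabilizations this is clear from (F2c). An ambient isotopy fixing $D$ converts an isotopy of $b,d,\beta_2,\dots,\beta_g$ into an isotopy of the $\alpha_i$ and a diffeomorphism. The remaining maps are those of (F2a). The curves they count have one boundary arc on $\gamma$, and no $\alpha$-circle enters $D$. These are the only properties used in Lemma 3.1 and Proposition 3.2, so the same proof gives (5). ∎

**Proposition 4.2.** *Equation (5) holds for a slide of one of $b,d,\beta_2,\dots,\beta_g$ over one of $\beta_2,\dots,\beta_g$.*

*Proof.* We first choose the translates. Push off the new circles $\beta_i'$ as in (F2b). Make the new arcs $b',d'$ disjoint from $b,d$, with $b'$ to the left of $b$ and $d'$ to the right of $d$, or the other way round. If one of the arcs is being slid, the slide dictates which choice we make. Inside $D$, each strand of $\gamma'$ then crosses the corresponding strand of $\gamma$ once. Call the crossings $p$ (top) and $q$ (bottom), and place them to the right of the segment $e$.

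The course of $\beta$ inside $D$ does not affect $C_\beta$, as long as it separates $z$ from $w$. Let $\beta$ follow the top strand until just past $p$, cross the middle of $D$, and join the bottom strand just before $q$. Let $\delta$ follow the bottom strand until just past $q$ and join the top strand just before $p$. Let $\beta'$ and $\delta'$ follow $\gamma'$ in the same way, parallel to $\beta$ and $\delta$ in the middle of $D$. Then
$$\beta\cap\beta'=\delta\cap\delta'=\gamma\cap\gamma'=\{p,q\},$$
with the same signs. So the three triangle maps use the same generator $\Theta$. It contains exactly one of $p,q$, which we call $\theta$.

The segment $e$ cuts $\gamma\cup\gamma'$ into a piece containing $b\cup b'$ and a piece containing $d\cup d'$. The proof of Lemma 3.1 therefore applies to the boundary path from $\mathbf y$ through $\theta$ to $\mathbf x$. So (1) holds, and the lower left entry of $\Phi_\gamma$ vanishes.

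Now consider a triangle counted by $\Phi_\gamma$ with $\epsilon(\mathbf x)=\epsilon(\mathbf y)$, so that $n_u=n_v=n_z=0$. At each of $p$ and $q$, two opposite quadrants belong to these three regions, and the other two are thin wedges. At a crossing, the sums of multiplicities over the two pairs of opposite quadrants differ by $1$ if the triangle has a corner there, and agree otherwise. By positivity, one wedge at $\theta$ has multiplicity $1$ and the other three wedges have multiplicity $0$.

So the shadow meets $D$ only in this one wedge. If the wedge leads to $b$, the boundary arcs on $\gamma$ and $\gamma'$ stay on its two sides and on $b\cup b'$. The triangle is then one of those counted by $\Phi_\beta$. If the wedge leads to $d$, the triangle is counted by $\Phi_\delta$.

Conversely, take a triangle counted by $\Phi_\beta$. The two large quadrants at $p$ and at $q$ belong to the regions of $z$ and $w$, so the same count applies. At the crossing other than $\theta$ both thin quadrants vanish, and one of them is the bigon between $p$ and $q$ inside $D$. Hence the shadow meets $D$ only in the outer wedge at $\theta$. There $\beta,\beta'$ agree with $\gamma,\gamma'$, so the triangle is counted by $\Phi_\gamma$. The same holds for $\Phi_\delta$. ∎

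**Theorem 4.3.** *For any two admissible diagrams for $(M,\beta,\delta)$, the isomorphisms induced by a sequence of moves as in (F3) commute with $\iota_*$, $\pi_*$ and $f_*$. In particular, the sequences (3) and (4) depend only on $Y$ and the framed knot $K$, that is, on the surgery.*

*Proof.* By (5), each move induces a morphism between the short exact sequences $0\to C_\beta\to C_\gamma\to C_\delta\to0$. It therefore induces a morphism between the long exact sequences. ∎

## 5 Consequences for Contact Geometry

Let $L\subset(Y,\xi)$ be an oriented Legendrian knot, with its contact framing. Reversing the orientation of $Y$ changes the sign of a surgery coefficient, so $-Y^\pm=(-Y)_{\mp1}(L)$. Applied to $L\subset-Y$, the map $\iota_*$ of (3) and the map $\pi_*$ of (4) are maps
$$\Gamma^+\colon\widehat{HFK}(-Y,L)\to\widehat{HF}(-Y^+),\qquad \Gamma^-\colon\widehat{HF}(-Y^-)\to\widehat{HFK}(-Y,L).$$
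These are the maps $\Gamma_{-W}$ that [Sa1] attaches to the surgery cobordisms. By Theorem 4.3 we may compute them in any admissible diagram.

**Theorem 5.1.** *For either orientation of $L$:*

1. $\Gamma^+(\widehat{\mathcal L}(L))=c(\xi^+)$;
2. $\Gamma^-(c(\xi^-))=0$.

*Proof.* In each case we find a square $D$ for which $\mathbf x_0$ lies in the subcomplex $C_\beta$.

(1) Take the diagram of §2.3 for $(P,\phi)$. After a half-turn of the band we may assume $w\in T_+$. Extend the coordinates of the band across its top side into a collar of $P_0$ on which $\phi$ is the identity. There $\alpha_1$ and $\beta_1$ are vertical, with $\alpha_1$ on the left. The strip between them continues $T_+$, and the area to the right of $\beta_1$ continues the large region.

Put $\beta=\beta_1$ and let $\delta$ be a copy of $L$ in the interior of $P_0$. Push its crossing with $\beta$ along $\beta$ into this collar, where $\delta$ now crosses horizontally. Let $D$ be a small square around the crossing, disjoint from $\alpha_1$.

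Orient $\beta$ downwards and $\delta$ to the right, so that $\beta\cdot\delta=+1$. Figure 1 puts $z$ between the outgoing halves of $\beta$ and $\delta$, that is, in the lower right quadrant. It puts $w$ in the upper left quadrant. So $C_\beta$ is the complex that defines $\widehat{\mathcal L}(L)$. Moreover, $z$ can be moved straight down into the large region of $P_{1/2}$ without crossing any curve.

We have $\gamma=\tau(\beta)$ for a Dehn twist $\tau$ along $\delta$, supported in $P_0$ and fixing $\beta_2,\dots,\beta_g$. It turns left on $\Sigma$, hence right on $P$, so it represents $\tau_L$. Thus $\tau^{-1}$ carries the diagram of $C_\gamma$ to the diagram of §2.3 for $(P,\tau_L^{-1}\circ\phi)$, and it fixes $\mathbf x_0$. In particular our diagram is admissible, and $\mathbf x_0$ represents $c(\xi^+)$ in $C_\gamma$.

Since $\beta$ is the meridian and $\delta$ is the contact longitude up to sign, this diagram computes (3). Since $x_1\in b$, the inclusion $\iota$ sends $\mathbf x_0\in C_\beta$ to $\mathbf x_0\in C_\gamma$.

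(2) Take the diagram of §2.3 for $(P,\tau_L\circ\phi)$, and put $\gamma=\beta_1$. Draw an arc $e\subset P_{1/2}$ as follows. It starts in $T_+$ and crosses $a_1$ to the right at height $\frac12$. It then follows $L$ through the large region. Finally it crosses $a_1$ to the right at height $-\frac12$ and ends in $T_-$. It meets no other attaching circle.

Let $D$ be a thin neighbourhood of $e$, identified with the square so that $e$ runs from $u$ to $v$. The middle of $D$ lies in the large region. We obtain an admissible diagram whose complex $C_\gamma$ defines $c(\xi^-)$.

Seen from $e$, the point $x_1$ lies to the right at the first crossing and to the left at the second. So the arc of $\gamma\setminus D$ through $x_1$ ends at the corners NW and SE, and it is the arc $b$. Closing it up inside $D$ gives a copy of $L$, so $\beta=\lambda$.

The twist $\tau_L$ changes only the gluing of the neighbourhood of $L$. Hence $M$ is still the exterior of $L$ in $-Y$, and $\gamma=\pm(\lambda+\mu)$ is the surgery slope. From $\beta\cdot\gamma=+1$ we get $\gamma=\lambda+\mu$ and $\delta=\mu$. So this diagram computes (4). Since $x_1\in b$, we have $\pi(\mathbf x_0)=0$. ∎

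The second picture is close to the description of the sutured invariant of $L$ by the generator $\{x_2,\dots,x_g\}$ in [SV], and to the contact 2-handle map of [JZ].

## 6 Application: Vanishing of the Contact Element

By Theorem 5.1, $c(\xi^+)=0$ whenever $\widehat{\mathcal L}(L)$ vanishes for one orientation of $L$. This is the principle behind the applications in [Sa1, §7]. We record the one that needs a homologically essential knot (compare [Sa1, Theorem 7.4]).

**Corollary 6.1.** *If $L$ meets an embedded 2-sphere transversely in a single point, then $c(\xi^+)=0$.*

*Proof.* A regular neighbourhood of the union of $L$ and the sphere is a punctured $S^1\times S^2$ in which $L=S^1\times\{\mathrm{pt}\}$. This knot has a genus one diagram with two disjoint parallel circles, and with $z$ and $w$ in the two complementary annuli. Take the connected sum at $z$ with an admissible diagram of the other summand. The result is an admissible diagram for $(-Y,L)$ with no generators. So $\widehat{\mathcal L}(L)=0$, and Theorem 5.1 applies. ∎
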